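\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the spider's web theorem for quasiregular linearizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30C65, 30D05}

\begin{abstract}
Fletcher proved that if a uniformly quasiregular mapping of $\R^m$ of polynomial type has a tame Cantor set as its Julia set, then the fast escaping sets of its Poincar\'e linearizers are spiders' webs. We give a short, direct proof. It needs neither a regularity estimate for the maximum modulus nor the structure theory of fast escaping sets, and it applies equally to wild Cantor sets in every dimension.
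\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

At a repelling fixed point $z_0$ of a polynomial $p$, the equation $p(L(z))=L(p'(z_0)z)$ has a non-constant entire solution with $L(0)=z_0$, known as a Poincar\'e linearizer. One may iterate $L$ in turn, and ask about its fast escaping set $A(L)$. This set goes back to Bergweiler and Hinkkanen \cite{BH}, and Rippon and Stallard \cite{RS} discovered that it often has a structure which they named a spider's web. Mihaljevi\'c-Brandt and Peter \cite{MBP} showed that $A(L)$ has this structure whenever $\{z_0\}$ is a component of the Julia set of $p$; see also the proof sketched in \cite[Theorem 7.39]{BR}.

In $\R^m$, $m\geq 2$, the part of $p$ is played by a uniformly quasiregular (uqr) mapping $f$ of polynomial type. Building on \cite{HMM}, Fletcher \cite{F} constructed linearizers for such mappings and proved that $A(L)$ is a spider's web when the Julia set $J(f)$ is a tame Cantor set. Fletcher and Stoertz \cite{FS} treated all Cantor sets in $\R^3$, and noted that their argument works in higher dimensions for Cantor sets with a defining sequence. They also allow $f$ to be linearized to a generalized derivative, which we do not consider. Mappings with Cantor Julia sets exist in every dimension, by work of Nicks \cite{N}. The purpose of this note is to simplify the proof of Fletcher's theorem.

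\subsection{Linearizers and statement of the result}

Let $x_0\in J(f)$ be a repelling fixed point of $f$. By a \emph{linearizer} of $f$ at $x_0$ we mean any non-constant quasiregular mapping $L:\R^m\to\R^m$ such that
\[ L(0)=x_0 \quad\text{and}\quad f(L(x))=L(2x) \text{ for all } x\in\R^m. \]
Write $M(r)=M(r,L)=\max_{|x|=r}|L(x)|$, and let $M^n$ be the $n$th iterate of $M$. For $R$ so large that $M^n(R)\to\infty$, put
\[ A_R(L)=\{x\in\R^m : |L^n(x)|\geq M^n(R) \text{ for all } n\geq 0\}. \]
The \emph{fast escaping set} is $A(L)=\bigcup_{P\geq 0}L^{-P}(A_R(L))$; it is the same for all such $R$, see \cite{BDF}.

\begin{definition}
A domain is \emph{topologically convex} if its complement has no bounded component. A \emph{spider's web} is a connected subset of $\R^m$ that contains the boundaries of an increasing sequence of bounded topologically convex domains with union $\R^m$.
\end{definition}

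\begin{theorem}
\label{main}
Suppose that $f:\R^m\to\R^m$ is uqr and of polynomial type, and that $J(f)$ is a Cantor set, tame or wild. Let $L$ be a linearizer of $f$ at a repelling fixed point $x_0\in J(f)$. Then $A(L)$ is a spider's web, and so is $A_R(L)$ for all large $R$.
\end{theorem}

The proofs in \cite{MBP,F,FS} share one plan. They find a continuum in the annulus $r<|x|<r^\mu$ on which $|L|>M(r)$. This bound cannot be iterated as it stands. So they also prove a product estimate expressing the regular growth of $M$, use it to control auxiliary radii such as $r_n=2^nM^n(R)$, and then appeal to a characterization of spiders' webs from \cite{RS} or \cite{BDF}.

Our observation is that, if no attempt is made to keep $\mu$ small, the crudest estimates already give $|L|\geq M(r)^\mu$, \emph{with the same exponent} $\mu$. This bound reproduces itself under iteration, so the regularity estimate and the auxiliary radii are not needed. The web is then obtained directly from the maximum principle. Apart from the basic mapping properties, the only result on quasiregular mappings that enters is the local H\"older estimate.

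\begin{remark}
Several ingredients are borrowed. The idea of dilating the boundary of a small neighbourhood of the fixed point, chosen to consist of escaping points, is from \cite{MBP}, and its adaptation to $\R^m$ is from \cite{F,FS}. Stretching curves across annuli by means of a minimum modulus condition with matching exponents is a device from the study of bounded Fatou components begun by Baker \cite{Baker}; see \cite{H}, and see \cite[Section 8]{RS} for its use with spiders' webs. The passage from a bounded complementary component of $A_R(L)$ to a web is a variant of \cite[Theorem 1.4]{RS}.
\end{remark}

Section 2 lists the standard facts that we use, and section 3 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

We write $B(0,r)=\{x:|x|<r\}$, $S_r=\partial B(0,r)$ and $A(R_1,R_2)=\{x:R_1<|x|<R_2\}$.

\subsection{Quasiregular maps}

Our reference is \cite{Rickman}. A non-constant quasiregular mapping $h:\R^m\to\R^m$ is continuous, open and discrete. Openness gives the \emph{maximum principle}: if $W$ is bounded and open, then $|h(x)|<\max_{\partial W}|h|$ for $x\in W$. In particular, $M(r,h)$ increases with $r$.

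\begin{theorem}[{\cite[Theorem III.4.7]{Rickman}}]
\label{holder}
Let $h$ be non-constant and $K$-quasiregular near $0$, with $h(0)=0$ and local index $i$ at $0$. Then there are $a_1,a_2>0$ such that, for $x$ near $0$,
\[ a_1|x|^{(iK)^{1/(m-1)}}\leq |h(x)|\leq a_2|x|^{(i/K)^{1/(m-1)}}. \]
\end{theorem}

We say that $h$ is of \emph{polynomial type} if $h(x)\to\infty$ as $x\to\infty$, and of \emph{transcendental type} if it has no limit at $\infty$. In the first case $h$ extends to a quasiregular self-map of $S^m=\R^m\cup\{\infty\}$ of some finite degree $d$. Its local index at $\infty$ is $d$, since $\infty$ has no other preimage. If $h$ is $K$-quasiregular, then conjugating by $x\mapsto x/|x|^2$ and applying Theorem \ref{holder} gives
\begin{equation}
\label{infinity}
a_2^{-1}|y|^{(d/K)^{1/(m-1)}}\leq |h(y)|\leq a_1^{-1}|y|^{(dK)^{1/(m-1)}} \quad\text{for large } |y|.
\end{equation}

\subsection{Iteration}

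A mapping $f$ is \emph{$K$-uqr} if all its iterates are $K$-quasiregular. The Julia set $J(f)$ consists of the points with no neighbourhood on which the iterates are spherically equicontinuous. As in \cite{F}, it is understood here that $f$ is not injective, so that $\deg f\geq 2$.\footnote{This is automatic in Theorem \ref{main}. If $f$ were injective, its iterates would be $K$-quasiconformal maps of $\R^m\setminus\{x_0\}$ omitting $x_0$ and $\infty$. They would be equicontinuous there by \cite[Theorem 19.2]{V}, and $J(f)$ could not be a Cantor set.}

\subsection{Filling in holes}

For a bounded domain $H\subset\R^m$, let $\widehat H$ be the union of $H$ and the bounded components of its complement. Note that $H\subset H'$ implies $\widehat H\subset\widehat{H'}$. The next lemma is standard.

\begin{lemma}
\label{hull}
The set $\widehat H$ is a bounded topologically convex domain, and $\partial\widehat H$ is a connected subset of $\partial H$ with more than one point.
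\end{lemma}

\begin{proof}
Each component of $\R^m\setminus H$ is closed and has its non-empty boundary in $\partial H$. Exactly one component, $Z$, is unbounded. Hence $\widehat H=\R^m\setminus Z$ is bounded, open and connected, and $\partial\widehat H=\partial Z\subset\partial H$. For $m\geq2$ the sphere $S^m$ is unicoherent, that is, two continua with union $S^m$ have connected intersection \cite[\S 57]{K}. Applying this to the closure of $\widehat H$ and to $Z\cup\{\infty\}$ shows that $\partial\widehat H$ is connected. Finally, $\partial\widehat H$ meets every ray from a point of $H$.
\end{proof}

\section{The fast escaping set of $L$}

Let $f$, $x_0$ and $L$ be as in Theorem \ref{main}, with $f$ being $K$-uqr. Fix $k$ so large that $g=f^k$ has degree greater than $2^{m-1}K$. By \eqref{infinity}, there are $s\in\N$ and $\rho\geq\max\{2,M(1)\}$ such that
\begin{equation}
\label{g}
|y|^2\leq |g(y)|\leq |y|^{2^s} \quad\text{for } |y|\geq\rho.
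\end{equation}
With $\lambda=2^k$, the functional equation gives $L(\lambda^nx)=g^n(L(x))$ for $n\geq 0$.

\subsection{Growth estimates}

\begin{lemma}
\label{growth}
There is a bounded open set $\Omega\supset B(0,1)$ such that, for all $n\geq0$,
\[ M(\lambda^n)\leq \rho^{2^{sn}} \qquad\text{and}\qquad |L|\geq\rho^{2^n} \text{ on } \partial(\lambda^n\Omega). \]
\end{lemma}

\begin{proof}
If $t\geq\rho$ and $M(\lambda^n)\leq t$, then $M(\lambda^{n+1})\leq M(t,g)\leq t^{2^s}$. Since $M(1)\leq\rho$, the first estimate follows by induction. Likewise, by the lower bound in \eqref{g}, it is enough to prove the second for $n=0$.

Let $Q$ be the compact set of points $y$ with $|g^n(y)|\leq\rho$ for all $n\geq 0$. By \eqref{g}, these are exactly the points with bounded $g$-orbit. By equicontinuity, any point of $Q\setminus J(f)$ is interior to $Q$, so $\partial Q\subset J(f)$. If $Q$ had non-empty interior, then Lemma \ref{hull}, applied to a component of the interior, would give a connected subset of $J(f)$ with more than one point. Hence $Q=\partial Q\subset J(f)$.

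Since $L$ is discrete, there is $\epsilon>0$ with $x_0\notin L(S_\epsilon)$. By slightly thickening a small relatively open and closed subset of $J(f)$ containing $x_0$, we find a bounded open set $V\ni x_0$ with
\[ \partial V\cap J(f)=\emptyset \quad\text{and}\quad \overline V\cap L(S_\epsilon)=\emptyset. \]
Then $\Omega_0=B(0,\epsilon)\cap L^{-1}(V)$ is an open neighbourhood of $0$ with $L(\partial\Omega_0)\subset\partial V$. The compact set $\partial V$ misses $Q$, so it is covered by the open sets $\{|g^\ell|>\rho\}$, which increase with $\ell$. Thus for all large $\ell$ we have $|g^\ell|>\rho$ on $\partial V$, and so $|L|>\rho$ on $\partial(\lambda^\ell\Omega_0)$. Take $\Omega=\lambda^\ell\Omega_0$, with $\ell$ also so large that $\Omega\supset B(0,1)$.
\end{proof}

Fix $c$ with $\Omega\subset B(0,c)$. Then $M(c\lambda^n)\geq\rho^{2^n}$, so $M(r)$ grows faster than every power of $r$. In particular, $L$ is of transcendental type, by \eqref{infinity}.

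Put $\mu=s+2$. We say that a set \emph{crosses} $A(r,r^\mu)$ if it is connected and contains both a point of modulus less than $r$ and a point of modulus at least $r^\mu$.

\begin{lemma}
\label{cross}
There is $R_0>1$ such that the following holds for all $r\geq R_0$. We have $M(r)\geq 2r$, and if $X$ crosses $A(r,r^\mu)$, then $L(X)$ crosses $A(M(r),M(r)^\mu)$.
\end{lemma}

\begin{proof}
Choose $n$ with $\lambda^{n-1}<r\leq\lambda^n$. If $r$ is large, then $M(r)\geq 2r$, $r\geq c\lambda^{s+1}$ and $2^n\geq\mu$. The set $D=\lambda^{(s+1)n}\Omega$ then satisfies
\[ B(0,r)\subset D\subset B\bigl(0,c(\lambda r)^{s+1}\bigr)\subset B(0,r^\mu), \]
so $X$ meets $\partial D$. On $\partial D$, Lemma \ref{growth} gives
\[ |L|\geq\rho^{2^{(s+1)n}}=\bigl(\rho^{2^{sn}}\bigr)^{2^n}\geq M(r)^{2^n}\geq M(r)^\mu. \]
The set $X$ also meets $B(0,r)$, where $|L|<M(r)$, and $L(X)$ is connected.
\end{proof}

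\subsection{The spider's web}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R\geq R_0$ and write $A_R=A_R(L)$. The complement of $A_R$ is the union of the open sets $\{|L^n|<M^n(R)\}$, $n\geq0$, and these increase with $n$ by the maximum principle. Therefore
\begin{equation}
\label{compact}
\text{if $X$ is compact and misses $A_R$, then $|L^n|<M^n(R)$ on $X$ for some $n$.}
\end{equation}

We first construct the domains. Let $H_R$ be the component of $\R^m\setminus A_R$ that contains $B(0,R)$. Then $H_R\subset B(0,R^\mu)$. Otherwise some path $\gamma$ in $H_R$ would cross $A(R,R^\mu)$. By Lemma \ref{cross} and induction, $L^n(\gamma)$ would contain a point of modulus at least $M^n(R)^\mu$ for every $n$, contrary to \eqref{compact}.

This applies to every $R\geq R_0$, so we may put $G_j=\widehat{H_{R+j}}$ for $j\in\N$. As $j$ increases, the sets $A_{R+j}$ decrease. Hence the bounded topologically convex domains $G_j\supset B(0,R+j)$ increase, with union $\R^m$. By Lemma \ref{hull}, each $\partial G_j$ is connected, and
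\[ \partial G_j\subset\partial H_{R+j}\subset A_{R+j}\subset A_R\subset A(L). \]

It remains to prove that $A_R$ and $A(L)$ are connected. Since $L(A_R)\subset A_R$, the closed sets $L^{-P}(A_R)$, $P\geq0$, form an increasing sequence that starts at $A_R$ and has union $A(L)$. So it suffices to show that each $E=L^{-P}(A_R)$ is connected.

Suppose that $E$ is the union of disjoint non-empty closed sets $E_1$ and $E_2$, and choose $j$ so that $G_j$ meets both. The connected set $\partial G_j$ lies in one of them, say $E_1$. Then $E_2\cap G_j$ is non-empty and compact, and the rest of $E$ is closed. Hence $E_2\cap G_j$ has a bounded open neighbourhood $W$ with $\partial W\cap E=\emptyset$. By \eqref{compact}, applied to $L^P(\partial W)$, there is $n$ such that $|L^{n+P}|<M^n(R)$ on $\partial W$. By the maximum principle the same holds in $W$. Thus $W$ misses $E$, which is a contradiction.
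\end{proof}

\begin{remark}
The Cantor set hypothesis served only to produce the set $V$ in Lemma \ref{growth}. The conclusion of Theorem \ref{main} therefore holds, for non-injective $f$, whenever $x_0$ has arbitrarily small open neighbourhoods whose boundaries consist of points escaping to $\infty$ under $f$.
\end{remark}

\end{document}
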